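\documentclass{article}
\usepackage{amssymb,amsmath,theorem}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\def\punct{\refstepcounter{punct}\thepunct.\ }
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\sm{\smallskip}
\def\wt{\widetilde}
\def\R{\mathbb R}\def\C{\mathbb C}\def\HH{\mathbb H}\def\K{\mathbb K}\def\N{\mathbb N}
\def\GL{\mathrm{GL}}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cG{\mathcal G}
\def\cI{\mathcal I}\def\cO{\mathcal O}\def\cZ{\mathcal Z}
\def\E{\mathbf E}
\def\const{\mathrm{const}}
\def\tr{\mathop{\mathrm{tr}}\nolimits}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\def\kappa{\varkappa}\def\le{\leqslant}\def\ge{\geqslant}

\begin{document}

\begin{center}
{\bf\Large Hua type measures on the infinite flag space

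\vspace{7pt}

and the principal series of $\GL(\infty)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small Neretin's beta-integrals define a family of measures on the inverse
limit of flag spaces over $\R$, $\C$, $\HH$. We find all members of this family
that are quasi-invariant under the noncompact group $\GL(\infty)$. They give a
unitary principal series of $\GL(\infty)$, and we show that its representations
are irreducible and pairwise inequivalent. We also find the exact condition on a
measure under which the corresponding series of representations of the unitary
group contains irreducible ones.}

\section{Statements}

{\bf\punct The measures.}
The letter $\K$ stands for $\R$, $\C$, or $\HH$, and $\kappa=1,2,4$ is its real
dimension. For a matrix $A$, let $[A]_{pq}$ be the block formed by its first $p$
rows and first $q$ columns. Set
$$
s_{pq}(A)=\det\bigl([A]_{pq}[A]_{pq}^*\bigr),\qquad \Delta_p(A)=|\det [A]_{pp}|.
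$$
Over $\HH$ we use the Dieudonn\'e determinant, normalized to be $\prod|a_{ii}|$
on triangular matrices.

Let $\cZ_N$ be the space of upper triangular $N\times N$ matrices with units on
the diagonal. For $Z\in\cZ_N$, let $V_p(Z)\subset\K^N$ be the span of the first
$p$ rows, and $P_p(Z)$ the matrix of the orthogonal projection onto it. The map
$Z\mapsto\{V_p(Z)\}$ makes $\cZ_N$ the big cell of the flag space. The inverse
limit $\cZ_\infty$ consists of all infinite unitriangular matrices. For
$Z\in\cZ_\infty$ we write $Z_N=[Z]_{NN}$.

Take real numbers $\lambda_1,\lambda_2,\dots>\kappa/2$. Neretin
\cite{Ner-flag} showed that the probability measures
\begin{equation}
\const\cdot\prod_{p<N}s_{pN}(Z)^{-\lambda_p}\,dZ,\qquad Z\in\cZ_N,
\label{eq:mu}
\end{equation}
form a projective system. Denote its limit on $\cZ_\infty$ by $\mu_\lambda$.
Our answers depend on the growth of the sequence
$$
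a_q=\sum_{p<q}(\lambda_p-\kappa/2),\qquad 0=a_1<a_2<\dots
$$

{\bf\punct The group of symmetries.}
Let $\GL(\infty)=\bigcup\GL(n,\K)$. Let $K=\bigcup K_n$ be its unitary subgroup,
so $K_n$ is $\mathrm O(n)$, $\mathrm U(n)$, or $\mathrm{Sp}(n)$. For
$g\in\GL(n,\K)$ and almost every $Z\in\cZ_\infty$ there is a Gauss decomposition
$$
Zg=L\cdot D(Z,g)\cdot Z^g,
$$
where $L$ is lower unitriangular, $D(Z,g)$ is diagonal, and $Z^g\in\cZ_\infty$.
The first two factors lie in $\GL(n,\K)$ and depend only on $Z_n$ and $g$. The
map $Z\mapsto Z^g$ is the usual action on flags.

\begin{theorem}
\label{th:1}
{\rm a)} If
\begin{equation}
a_\infty:=\sum_{p=1}^\infty(\lambda_p-\kappa/2)<\infty,
\label{eq:bounded}
\end{equation}
then $\mu_\lambda$ is quasi-invariant under the whole group $\GL(\infty)$.

{\rm b)} If $a_\infty=\infty$, then $\mu_\lambda$ is quasi-invariant under $K$,
and every $g\in\GL(\infty)$ outside $K$ takes it to a measure singular to
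$\mu_\lambda$.
\end{theorem}

{\bf\punct The principal series.}
Assume (\ref{eq:bounded}). Let $\tau$ be an irreducible unitary representation
of the diagonal subgroup of $\GL(\infty)$ in a space $H_\tau$. For $\K=\R$, $\C$
this is just a sequence of unitary characters of $\K^\times$. Define a unitary
representation of $\GL(\infty)$ in $L^2(\cZ_\infty,\mu_\lambda;H_\tau)$ by
$$
\rho_{\lambda,\tau}(g)f(Z)=
\Bigl(\frac{d\mu_\lambda(Z^g)}{d\mu_\lambda(Z)}\Bigr)^{1/2}
\tau\bigl(D(Z,g)\bigr)\,f(Z^g).
$$
The next statement is our main result.

\begin{theorem}
\label{th:2}
All representations $\rho_{\lambda,\tau}$ are irreducible. Two of them,
$\rho_{\lambda,\tau}$ and $\rho_{\wt\lambda,\wt\tau}$, are equivalent if and only
if $\lambda=\wt\lambda$ and $\tau\simeq\wt\tau$.
\end{theorem}

{\sc Remark.} For $\GL(n)$, a permutation of the inducing characters gives an
equivalent representation. Theorem \ref{th:2} shows that this symmetry
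disappears in the limit. The distinction between principal and degenerate series
also disappears: by Corollary \ref{cor} below, any infinite subsequence of the
subspaces of a random flag determines the whole flag.
\hfill$\boxtimes$

\sm

{\bf\punct The unitary group.}
Now let $\lambda$ be arbitrary. For $\sigma\in\R^\N$ we have a unitary
representation of $K$ in $L^2(\cZ_\infty,\mu_\lambda)$,
$$
\pi_{\lambda,\sigma}(g)f(Z)=
\prod_p\Delta_p(Zg)^{\lambda_p-\kappa+i\sigma_p}\,f(Z^g).
$$
Only finitely many factors differ from 1.

\begin{theorem}
\label{th:3}
{\rm a)} If $\sum_{q\ge2}a_q^{-2}=\infty$, then $\pi_{\lambda,\sigma}$ is
irreducible for all $\sigma$ in a dense $G_\delta$ subset of $\R^\N$ {\rm(}with
the product topology{\rm)}.

{\rm b)} If $\sum_{q\ge2}a_q^{-2}<\infty$, then $\pi_{\lambda,\sigma}$ is
reducible for every $\sigma$.
\end{theorem}

For instance, take $\lambda_p=\kappa/2+p^{-\gamma}$. The measure is
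$\GL(\infty)$-quasi-invariant exactly for $\gamma>1$. Irreducible representations
of $K$ occur exactly for $\gamma\ge1/2$.

\sm

{\sc Remark.} Our results for $K$ are less complete than those for
$\GL(\infty)$. In case a) we do not decide irreducibility for a prescribed
$\sigma$, such as $\sigma=0$. In case b) we do not find the decomposition.
\hfill$\boxtimes$

\sm

{\bf\punct Comparison with earlier work.}
Projective systems of Hua measures on compact symmetric spaces lead to highly
reducible representations of groups of compact type, see \cite{Pick},
\cite{Ner-hua}, \cite{Olsh}, \cite{BO}. This analogy is pointed out in
\cite{Ner-flag}, but the representations attached to $\mu_\lambda$ are not
studied there. For $\K=\C$, measures of this kind associated with positive line
bundles appear in Pickrell's memoir \cite{Pick-mem}, where the symmetry group is
again unitary. A full linear group of symmetries was known for the $p$-adic Hua
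measures on Grassmannians \cite{Ner-padic}.

Wolf \cite{Wolf1}, \cite{Wolf2} defined principal series of real direct limit
groups by passing to direct limits, and by using invariant means in place of
measures. Dawson and \'Olafsson (\cite{DO}, Sect.~7) proposed to look for
quasi-invariant measures on projective limits in the noncompact case. Theorems
\ref{th:1} and \ref{th:2} do this for the flag space of $\GL(\infty)$. The
resulting representations lie outside Olshanski's class of admissible
representations \cite{Olsh-GK}, see Subsection \ref{ss:shift}.

The idea of proving irreducibility by recovering the coordinates from generators
with large indices is taken from Kosyak's work on Ismagilov's conjecture
\cite{Kos}. That work treats, in particular, Gaussian product measures on
unitriangular matrices. Our matrix elements are dependent and have heavy tails,
so the estimates are different. Lemma \ref{l:w} is a form of the calculation in
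\cite{Ner-flag} and of the Gindikin--Karpelevich factorization \cite{GK}. Lemma
\ref{l:osel} is modelled on the Oseledets filtration, and Subsection
\ref{ss:red} uses Kakutani's argument \cite{Kak}.

\section{Calculations}

We regard $Z$ as a random matrix with law $\mu=\mu_\lambda$ and write $\E$ for
the expectation. By $\|\cdot\|$ we denote the operator norm, by $e_j$ the
standard columns, and by $e_{jq}$ the matrix units.

\sm

{\bf\punct Independent coordinates.}
Fix $n$. For $q\ge n$ write
$$
[Z]_{nq}[Z]_{nq}^*=T_qT_q^*,\qquad T_q=\ell_qY_q,
$$
where $\ell_q$ is diagonal with positive entries $\ell_{1q},\dots,\ell_{nq}$ and
$Y_q$ is lower unitriangular. For $q>n$, let $z_q$ be the column with entries
$z_{1q},\dots,z_{nq}$. Set $u_q=T_{q-1}^{-1}z_q$ and $t_q=T_{q-1}^{-1}T_q$. Then
$$
t_qt_q^*=1+u_qu_q^*.
$$
If we decrease $n$, all these matrices are replaced by their corners. Therefore
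$$
w_{pq}=u_{pq}\Bigl(1+\sum_{i<p}|u_{iq}|^2\Bigr)^{-1/2},\qquad
c_{pq}=(1+|w_{pq}|^2)^{-1/2}
$$
are defined for $p<q$ independently of $n$. Since
$1+\sum_{i\le p}|u_{iq}|^2=\prod_{i\le p}c_{iq}^{-2}$, the diagonal entries of
$t_q$ are $c_{pq}^{-1}$, and
\begin{equation}
s_{pN}(Z)=\prod_{i\le p<q\le N}c_{iq}^{-2},\qquad
\ell_{pN}=\prod_{p<q\le N}c_{pq}^{-1}\cdot\prod_{i<p}c_{ip}.
\label{eq:ell}
\end{equation}

\begin{lemma}
\label{l:w}
The $w_{pq}$ with $q\le N$ are coordinates on $\cZ_N$. They are independent,
and $w_{pq}$ has density $\const\cdot(1+|w|^2)^{-\kappa/2-(a_q-a_p)}$.
\end{lemma}

{\sc Proof.} We change variables column by column, taking $n=q-1$ for the
$q$-th column. Then $\det T_{q-1}=1$, so
$$
dz_q=du_q=\prod_{p<q}(1+|w_{pq}|^2)^{\kappa(q-1-p)/2}\,dw_{pq}.
$$
It remains to substitute (\ref{eq:ell}) into (\ref{eq:mu}). \hfill$\square$

\sm

Thus $c=c_{pq}$ has a law depending only on $\alpha=a_q-a_p$. Its square is beta
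distributed, and
\begin{equation}
\E\,c^{2s}=\frac{\Gamma(\alpha+s)\,\Gamma(\alpha+\kappa/2)}
{\Gamma(\alpha)\,\Gamma(\alpha+s+\kappa/2)},\qquad \Re s>-\alpha.
\label{eq:mellin}
\end{equation}
The function $\beta(\alpha):=\E\,c$ strictly increases from 0 to 1. With
$\psi=\Gamma'/\Gamma$ we also have
\begin{equation}
\frac d{d\alpha}\E\log c^2=\mathrm{Var}\,\log c^2
=\psi'(\alpha)-\psi'(\alpha+\kappa/2)\asymp\alpha^{-2}.
\label{eq:var}
\end{equation}

{\bf\punct Radon--Nikodym derivatives.\label{ss:RN}}
Let $g\in\GL(n,\K)$ and $N\ge n$. The Jacobian of $Z\mapsto Z^g$ on $\cZ_N$ is
given by the modular function of the triangular group. It equals
$|\det g|^{\kappa(N-1)}\prod_{p<N}\Delta_p(Zg)^{-2\kappa}$. Next,
$s_{pN}(Z^g)=s_{pN}(Zg)\Delta_p(Zg)^{-2}$, and $\Delta_p(Zg)=|\det g|$ for
$p\ge n$. Hence the Radon--Nikodym derivative of the measure (\ref{eq:mu}) is
\begin{equation}
J_N=|\det g|^{\kappa(n-1)+2(a_N-a_n)}\prod_{p<n}\Delta_p(Zg)^{2(\lambda_p-\kappa)}
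\prod_{p<N}\Bigl(\frac{s_{pN}(Zg)}{s_{pN}(Z)}\Bigr)^{-\lambda_p}.
\label{eq:RN}
\end{equation}

For unitary $g$ only the middle product remains, and it does not depend on $N$.
So $\mu$ is $K$-quasi-invariant, and the conditional expectation
$\E(\,\cdot\,|Z_N)$ commutes with the substitutions $Z\mapsto Z^g$, $g\in K_N$.
Since $K_N$ is transitive on flags in $\K^N$, all these conditional expectations
of a bounded $K$-invariant function are constant. Thus the action of $K$ is
ergodic.

\sm

{\bf\punct Passage to unitary matrices.}
Fix $N$, take $n=N$, and put $k=\omega T_N^{-1}Z_N$. Here $\omega$ is a
uniformly distributed diagonal unitary matrix independent of $Z$. Then $k$ is
unitary, $P_p(Z_N)=[k]_{pN}^*[k]_{pN}$, and $\Delta_p(k)^{-2}=s_{pN}(Z)$. By
(\ref{eq:RN}), the measure with all $\lambda_p=\kappa$ is $K_N$-invariant.
Therefore $k$ has the law
$$
\const\cdot\prod_{p<N}\Delta_p(k)^{2(\lambda_p-\kappa)}\,dk,
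$$
where $dk$ is the Haar measure. We will use two symmetries of this formula.

\sm

1) The matrix $k'=k^*$ has the same law as $k$. We mark by primes the objects
$Z'$, $T'_q$, $\omega'$, \dots{} corresponding to $k'$.

\sm

2) Complementary principal minors of a unitary matrix have equal absolute
values. So reversing the order of both rows and columns of $k$ replaces
$\lambda_p$ by $\lambda_{N-p}$, that is, $a_l$ by $a_N-a_{N+1-l}$.

\sm

Return to an arbitrary $n\le N$, keeping the letter $\omega$ for the
$n\times n$ corner. For $n\le q\le N$ we have
\begin{equation}
[k]_{nq}=\omega T_N^{-1}[Z]_{nq}.
\label{eq:k}
\end{equation}

\begin{lemma}
\label{l:Y}
For $n\le p\le N$,
\begin{equation}
[k]_{pn}=[Z']_{np}^*\,(\ell'_N)^{-1}(\omega')^*Z_n.
\label{eq:transp}
\end{equation}
The laws of $\|Y_N\|$ and $\|Y_N^{-1}\|$ do not depend on $N\ge n$, and they have
a finite moment of some positive order.
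\end{lemma}

{\sc Proof.} Apply (\ref{eq:k}) to $k'$ and pass to adjoints:
$$
[k]_{pn}=[Z']_{np}^*\cdot(\ell'_N)^{-1}(\omega')^*\cdot
\omega'\bigl((Y'_N)^*\bigr)^{-1}(\omega')^*.
$$
For $p=n$ this is a Gauss decomposition. Hence
$Z_n=\omega'((Y'_N)^*)^{-1}(\omega')^*$. This gives (\ref{eq:transp}) and shows
that $\|Y_N^{\pm1}\|$ has the law of $\|Z_n^{\mp1}\|$. The latter norms are
bounded by a polynomial in the $c_{pq}^{-1}$, $q\le n$, and we refer to
(\ref{eq:mellin}). \hfill$\square$

\begin{lemma}
\label{l:corner}
For $n\le q\le N$,
$$
\E\,\|[k]_{nq}\|\le\binom{N-q+n}{n-1}\prod_{l=q+n}^N\beta(a_l).
$$
\end{lemma}

{\sc Proof.} By (\ref{eq:k}), $\|[k]_{nq}\|=\|t_N^{-1}\cdots t_{q+1}^{-1}\|$. The
factors are independent lower triangular contractions. We bound the norm by the
sum of absolute values of the entries and expand the product. The terms
correspond to sequences $n\ge i_N\ge\dots\ge i_q\ge1$, and the binomial
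coefficient is their number. In each term at most $n-1$ factors are off-diagonal,
and we bound these by 1. A diagonal entry of $t_l^{-1}$ has expectation at most
$\beta(a_l)$, which increases with $l$. \hfill$\square$

\sm

Assume now (\ref{eq:bounded}) and set $\beta_j=\beta(a_\infty-a_j)$. Then
$1>\beta_1>\beta_2>\dots$ and $\beta_j\to0$. Lemma \ref{l:corner} and the first
symmetry give, for fixed $n$,
\begin{equation}
\sup_N\sum_{p\le N}\E\,\|[k]_{pn}\|<\infty.
\label{eq:est1}
\end{equation}
Next, $|(1-P_{N-m}(Z_N))e_q|$ is the length of the column formed by the last $m$
entries of $ke_q$. After reversing rows and columns, it becomes a column of the
corner of size $m\times(N+1-q)$. So Lemma \ref{l:corner} and the second symmetry
give
\begin{equation}
\E\,\bigl|(1-P_{N-m}(Z_N))e_q\bigr|\le2^{q+m}\beta_1\beta_2\cdots\beta_{q-m},
\qquad m\le q,\quad N\ge q+m.
\label{eq:est2}
\end{equation}

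{\bf\punct Large subspaces determine small ones.}
Fix $n$. For $C\ge1$, $0<\delta<1$, and $N>n$, define $\cE_N(C,\delta)\subset\cZ_N$
by the conditions
$$
\|Z_n^{\pm1}\|\le C,\qquad\|Y_N^{\pm1}\|\le C,\qquad
\ell_{pN}\le\delta\,\ell_{p+1,N}\quad\text{for all $p<n$}.
$$
This set does not depend on $\lambda$.

\begin{lemma}
\label{l:osel}
{\rm a)} Let $\sum a_q^{-2}=\infty$. For each $\varepsilon>0$ there is $C$ such
that, for every $\delta$, we have $\mu(\cE_N(C,\delta))>1-\varepsilon$ for all
large $N$.

{\rm b)} Let $\sum a_q^{-2}<\infty$. Then the sequence
$\log(\ell_{p+1,N}/\ell_{pN})$ is bounded in probability for each $p$.

{\rm c)} Let $p<n$ and $Z,\wt Z\in\cE_N(C,\delta)$. If
$V_p(Z)\subset V_n(\wt Z)$ and $V_p(\wt Z)\subset V_n(Z)$, then
$$
\|P_p(Z_n)-P_p(\wt Z_n)\|\le C^4\delta.
$$
\end{lemma}

{\sc Proof.} Let $p<n$. Up to a function of $Z_n$,
$$
\log(\ell_{p+1,N}/\ell_{pN})=\sum_{n<q\le N}(\log c_{pq}-\log c_{p+1,q}).
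$$
The summands are independent. By (\ref{eq:var}), the mean and the variance of the
$q$-th one are both positive and of order $a_q^{-2}$. By Chebyshev's inequality,
the sum tends to $+\infty$ in probability in case a) and is bounded in
probability in case b). Together with Lemma \ref{l:Y}, this proves a) and b).

In c) we may assume $\wt\ell_{pN}\le\ell_{pN}$. Take $v\in V_p(\wt Z)$ whose first
$n$ coordinates form a unit vector $v^\circ$. Write
$v=\wt x[\wt Z]_{nN}=x[Z]_{nN}$. Then $|\wt x|\le C$, and $\wt x$ is supported by
the first $p$ coordinates. Hence
$$
|x\ell_N|\le C|v|=C\,|\wt x\,\wt\ell_N\wt Y_N|\le C^3\ell_{pN}.
$$
So $|(x_{p+1},\dots,x_n)|\le C^3\delta$, and $v^\circ=xZ_n$ lies within $C^4\delta$
of $V_p(Z_n)$. This holds for every unit vector $v^\circ\in V_p(\wt Z_n)$, and the
two subspaces have the same dimension. \hfill$\square$

\begin{corollary}
\label{cor}
If $\sum a_q^{-2}=\infty$, then $Z_n$ is measurable, modulo null sets, with
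respect to the subspaces $V_n(Z_N)$, $N>n$.
\end{corollary}

{\sc Proof.} Take a compact subset of $\cE_N(C,\delta)$ of measure close to 1. On
it, a real coordinate of the matrix $P_p(Z_n)$ differs by at most $C^4\delta$ from
its maximum over the fiber of the map $Z\mapsto V_n(Z)$. So this coordinate is a
limit in probability of Borel functions of $V_n(Z_N)$. \hfill$\square$

\sm

{\bf\punct Proof of Theorem \ref{th:1}.}
Let $g\in\GL(n,\K)$.

\sm

a) The functions $J_N$ form a positive martingale. Its limit $J$ is the density
of the absolutely continuous part of $d\mu(Z^g)$ with respect to $d\mu(Z)$. We
have
$$
s_{pN}(Zg)/s_{pN}(Z)=\det\bigl(1+[k]_{pn}(gg^*-1)[k]_{pn}^*\bigr).
$$
The eigenvalues of the last matrix lie in a compact subset of $(0,\infty)$
depending only on $g$, and at most $n$ of them differ from 1. So the logarithm of
the determinant is $O(\|[k]_{pn}\|)$. The sequences $\lambda_p$ and $a_N$ are
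bounded. By (\ref{eq:RN}) and (\ref{eq:est1}), the sequence $\log J_N$ is bounded
in probability. Hence $J>0$ almost surely, and $\mu$ is absolutely continuous
with respect to its translate. The same is true for $g^{-1}$, which proves a).

\sm

b) We construct matrix functions $S_j$ such that
\begin{equation}
S_j(Z^g)=g^{-1}S_j(Z)(g^{-1})^*,\qquad S_j\to1\quad\text{almost surely}.
\label{eq:S}
\end{equation}
If $g$ is not unitary, the set $\{S_j\to1\}$ is then disjoint from its image.

Since $a_q\to\infty$, Lemma \ref{l:w} shows that $a_q^{1/2}u_q$ converges in law,
with all moments, to a Gaussian column $\gamma$ with $\E\,\gamma\gamma^*=\kappa/2$.
Notice also that $t_q=1+O(|u_q|^2)$ for small $u_q$.

\sm

{\it Case 1: for each $m$ there are infinitely many $p$ with $a_{p+m}\le2a_p$.}
Take such $p\ge n$ and put $N=p+m$. Set
$$
S=\bigl([k]_{pn}^*[k]_{pn}\bigr)^{-1}-1.
$$
For a row $x\in\K^n$, the number $xSx^*$ is the minimum of $|v|^2$ over all $v$
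such that $(x,v)\in V_p(Z_N)$. Hence $S$ transforms as required. Formula
(\ref{eq:k}) for $k'$ shows that, up to a unitary conjugation, $S$ has the law of
$$
(t_{p+1}\cdots t_N)^*(t_{p+1}\cdots t_N)-1=\sum_{p<q\le N}u_qu_q^*+O(a_p^{-2}).
$$
Here $m$ is fixed and the error is estimated in probability. Divide this matrix
by $\frac\kappa2\sum_{p<q\le N}a_q^{-1}$. As $p\to\infty$, the result is
approximated in law by a weighted mean of $m$ independent copies of
$\frac2\kappa\gamma\gamma^*$, with weights at most $2/m$. Letting $m\to\infty$
and choosing $p$ large for each $m$, we get convergence to 1 in probability. A
subsequence satisfies (\ref{eq:S}).

\sm

{\it Case 2: for some $m$ we have $a_{p+m}>2a_p$ for all large $p$.}
Then $\sum a_q^{-1}<\infty$. Almost surely $\sum|u_q|^2<\infty$, and $T_q$ has a
limit $T_\infty$. By the strong law of large numbers for $a_qu_qu_q^*$,
$$
\frac2{\kappa j}\sum_{n<q\le j}a_qz_qz_q^*\ \to\
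T_\infty T_\infty^*=Z_nZ_n^*+\sum_{q>n}z_qz_q^*.
$$
The columns $x_q=Z_n^{-1}z_q$ transform by the rule $x_q\mapsto g^{-1}x_q$. So we
can take
$$
S_j=\sum_{n<q\le j}\Bigl(\frac{2a_q}{\kappa j}-1\Bigr)x_qx_q^*.
$$
This completes the proof. \hfill$\square$

\section{The principal series}

In this section all measures satisfy (\ref{eq:bounded}).

\sm

{\bf\punct Shifts of distant matrix elements.\label{ss:shift}}
Let $q\ge N$. Denote by $W$ the block of $Z$ in rows $1,\dots,N$ and columns
$q+1,\dots,q+N$. For an $N\times N$ matrix $\theta$ put
$$
g_\theta=1+\sum_{j,l\le N}\theta_{jl}\,e_{j,q+l}.
$$
This element replaces $W$ by $W+Z_N\theta$ and fixes the other entries of $Z$.
Also $D(Z,g_\theta)=1$.

By Theorem \ref{th:1}, $\mu$ is equivalent to the average of its translates over a
Gaussian $\theta$. Hence it is equivalent to the product of the Lebesgue measure
in $W$ and the law of the other entries. We pass to this product measure and
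apply the Fourier transform in $W$, with the pairing $\Re\tr\xi W$. Then
$\rho_{\lambda,\tau}(g_\theta)$ becomes multiplication by
\begin{equation}
\exp(i\Re\tr\eta\theta),\qquad\text{where }\eta=\xi Z_N.
\label{eq:eta}
\end{equation}

In particular, $\mu$ is quasi-invariant under the shift $z_{jq}\mapsto z_{jq}+h$
of any single entry. Denote the corresponding unitary operator by $U_{jq}(h)$.

\begin{lemma}
\label{l:shift}
Let $R\ge1$, $R^2\beta_j<1$, and $|h_q|\le R^q$. Then $U_{jq}(h_q)\to1$ strongly
as $q\to\infty$.
\end{lemma}

{\sc Proof.} A cylinder function is not changed by the shift if $q$ is large. So
it suffices to show that the Radon--Nikodym derivative tends to 1 in probability;
its square root, being a unit vector, then tends to 1 in $L^2$. By martingale
convergence, it is enough to prove this on $\cZ_N$, uniformly in $N\ge2q$. Below
$P_p=P_p(Z_N)$.

\sm

{\it Step 1.} The shifted matrix is $Z(1+ye_q^*)$, where $y=Z^{-1}e_jh_q$. The
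column $y$ is supported by the first $j$ coordinates. Set $v=[k]_{pN}y$ and
$x=[k]_{pN}e_q$. The shift multiplies $s_{pN}$ by
$$
\det\bigl(1-xx^*+(x+v)(x+v)^*\bigr)=|1+x^*v|^2+|v|^2(1-|x|^2).
$$
We have $|v|=|P_py|$ and $1-|x|^2=|(1-P_p)e_q|^2$. Since $e_q^*y=0$, we also have
$x^*v=-e_q^*(1-P_p)y$. Thus the factor differs from 1 by at most
$2\delta_p+2\delta_p^2$, where
$$
\delta_p=\min\bigl(|P_py|,\ |y|\cdot|(1-P_p)e_q|\bigr).
$$
The shift preserves the Lebesgue measure and the $\lambda_p$ are bounded. So we
must show that $\sum_p\delta_p\to0$ in probability.

\sm

{\it Step 2.} The sum over $N-p\le q/2$ does not exceed
$$
\|Z_j^{-1}\|\cdot R^q\sum_{m\le q/2}|(1-P_{N-m})e_q|.
$$
By (\ref{eq:est2}), the coefficient of $\|Z_j^{-1}\|$ has expectation at most
$q(4R)^q\beta_1\cdots\beta_{\lceil q/2\rceil}$. This tends to 0 because
$\beta_l\to0$.

\sm

{\it Step 3.} Let $N-p>q/2$. For $p<j$ we have $P_py=0$. For $p\ge j$ we use
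(\ref{eq:transp}) with $n=j$:
$$
|P_py|=|h_q|\cdot\frac{|[Z']_{jp}^*e_j|}{\ell'_{jN}}
\le R^q\,\|Y'_p\|\,\frac{\ell'_{jp}}{\ell'_{jN}}
=R^q\,\|Y'_p\|\prod_{p<l\le N}c'_{jl}.
$$
The factors on the right are independent. By Lemma \ref{l:Y}, there is
$s\in(0,1]$ such that $\E\|Y'_p\|^s$ is finite and does not depend on $p$. Since
$\E(c'_{jl})^s\le\beta_j^s$, we get
$$
\E\Bigl(\sum_{N-p>q/2}\delta_p\Bigr)^s\le\const\cdot
\bigl(R\beta_j^{1/2}\bigr)^{sq}\to0.
$$
The lemma is proved. \hfill$\square$

\sm

{\sc Remark.} We have $\rho_{\lambda,\tau}(1+he_{1q})=U_{1q}(h)$. Suppose that $f$
is fixed by the stabilizer of $e_1,\dots,e_n$ in $K$. Then $\|U_{1q}(h)f-f\|$
does not depend on $q>n$, so it vanishes by Lemma \ref{l:shift}. Translations in
$L^2(\K)$ have no nonzero fixed vectors, hence $f=0$. Thus $\rho_{\lambda,\tau}$ is
not admissible in the sense of \cite{Olsh-GK}. \hfill$\boxtimes$

\sm

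{\bf\punct The main lemma.}

\begin{lemma}
\label{l:main}
Let a bounded operator $B$ intertwine the restrictions of $\rho_{\lambda,\tau}$
and $\rho_{\wt\lambda,\wt\tau}$ to the upper unitriangular subgroup of
$\GL(\infty)$. Then $B$ commutes with multiplication by every bounded Borel
scalar function on $\cZ_\infty$.
\end{lemma}

{\sc Proof.} By (\ref{eq:eta}), $B$ commutes with bounded Borel functions of
$\eta$. We will extract from $\eta$ a subspace that lies approximately between
$V_p$ and some $V_r$, and then apply Lemma \ref{l:osel}.

\sm

{\it Step 0.} Fix $p$. Taking $n=p$ in the notation of Section 2, we have
$$
|z_q|\le\|T_q\|\le\|T_p\|\prod_{i\le p<l\le q}c_{il}^{-1}.
$$
The variables $\log c_{il}$ here are independent, with bounded means and
variances. So there is $R>1$ such that
\begin{equation}
R^{-q}\max_{j\le p}|z_{jq}|\to0\quad\text{in probability}
\label{eq:growth}
\end{equation}
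for both measures. Choose $r>p$ such that $R^8\beta_j<1$ for all $j>r$, again for
both measures.

\sm

{\it Step 1.} Fix $N>r$ and a unit vector $f$ in either of the two spaces. For
each $q\ge N$, the Fourier transform of $f$ determines a probability law of the
pair $(\xi,Z_N)$. The law of $Z_N$ does not depend on $q$. We claim that, with
probability tending to 1 as $q\to\infty$,
\begin{align}
|\xi e_j|&\le R^{-4q}&&\text{for $r<j\le N$;}
\label{eq:small}\\
|y_j|&\le R^{2q}|\xi y|&&\text{for $j\le p$ and all columns $y\in\K^N$.}
\label{eq:large}
\end{align}

The characteristic function of $R^{4q}\xi_{lj}$ is
$h\mapsto\langle U_{j,q+l}(R^{4q}h)f,f\rangle$. For $j>r$ it tends to 1 by Lemma
\ref{l:shift}, applied with a number slightly larger than $R^4$ in place of $R$.
This gives (\ref{eq:small}).

Next, let $\zeta$ be an independent matrix whose first $p$ columns are standard
Gaussian and whose other columns vanish. Multiplication by
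$\exp(iR^{-q}\Re\tr\zeta W)$ shifts $\xi$ by $R^{-q}\zeta$. For each $\zeta$ this
operator tends to 1 strongly by (\ref{eq:growth}). So the total variation
distance between the laws of $\xi$ and $\xi+R^{-q}\zeta$ tends to 0. For $j\le p$,
the distance from the $j$-th column of $\xi+R^{-q}\zeta$ to the span of the other
$N-1$ columns is less than $R^{-2q}$ with probability $O(R^{-q})$, uniformly in
$\xi$. This gives (\ref{eq:large}).

\sm

{\it Step 2.} Let $A_q$ be the spectral projection of the matrix $\eta^*\eta$
corresponding to $[R^{-6q},\infty)$. Let $x$ be a unit column, and suppose that
(\ref{eq:small}) and (\ref{eq:large}) hold.

If $A_qx=0$, then $|\xi Z_Nx|\le R^{-3q}$. By (\ref{eq:large}), the first $p$
coordinates of $Z_Nx$ are at most $R^{-q}$ in absolute value.

If $P_r(Z_N)x=0$, then the first $r$ coordinates of $Z_Nx$ vanish. By
(\ref{eq:small}),
$$
|A_qx|\le R^{3q}|\eta x|\le N\|Z_N\|R^{-q}.
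$$
Thus, in probability,
\begin{equation}
P_p(Z_N)(1-A_q)\to0,\qquad A_q(1-P_r(Z_N))\to0.
\label{eq:sandwich}
\end{equation}

{\it Step 3.} For a compact set $\cC\subset\cZ_N$, let $\cI(\cC)$ be the set of
orthogonal projections $A$ such that $P_p(Z)\le A\le P_r(Z)$ for some $Z\in\cC$.
It is compact. Suppose that $\cI(\cC)$ and $\cI(\wt\cC)$ are disjoint. Take a
continuous function $\Phi$ on projections that equals 1 on the first set and 0 on
the second.

Let $f$, $\wt f$ be vectors of the two spaces, supported by $\{Z_N\in\cC\}$ and
$\{Z_N\in\wt\cC\}$ respectively. By (\ref{eq:sandwich}) and compactness,
$\Phi(A_q)f\to f$ and $\overline\Phi(A_q)\wt f\to0$. Since $A_q$ is a Borel
function of $\eta$,
\begin{equation}
\langle Bf,\wt f\rangle=\lim\langle B\Phi(A_q)f,\wt f\rangle
=\lim\langle Bf,\overline\Phi(A_q)\wt f\rangle=0.
\label{eq:zero}
\end{equation}

{\it Step 4.} Fix $n\ge r$. Let $\cA$, $\wt\cA$ be disjoint closed sets of
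$p$-dimensional subspaces of $\K^n$, and let $\varepsilon>0$. Condition
(\ref{eq:bounded}) implies $\sum a_q^{-2}=\infty$, so we can choose $C$ as in Lemma
\ref{l:osel}.a for both measures. Next choose $\delta$ such that $C^4\delta$ is
less than the distance between $\cA$ and $\wt\cA$, and take $N$ large.

Let $\cC,\wt\cC\subset\cE_N(C,\delta)$ be compact sets on which $V_p(Z_n)$ lies in
$\cA$ and $\wt\cA$ respectively. A common element of $\cI(\cC)$ and $\cI(\wt\cC)$
would give $Z\in\cC$ and $\wt Z\in\wt\cC$ with $V_p(Z)\subset V_r(\wt Z)$ and
$V_p(\wt Z)\subset V_r(Z)$. This contradicts Lemma \ref{l:osel}.c. So
(\ref{eq:zero}) applies.

Letting $\varepsilon\to0$, we get $1_{\wt\cA}B1_{\cA}=0$, where the indicators are
functions of $V_p(Z_n)$. By regularity of measures, this extends to disjoint Borel
sets. Hence $B$ commutes with all bounded Borel functions of $V_p(Z_n)$. As $p$ and
$n$ vary, these functions generate the Borel $\sigma$-algebra of $\cZ_\infty$.
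\hfill$\square$

\sm

{\bf\punct Proof of Theorem \ref{th:2}.}
Let $B\ne0$ intertwine $\rho_{\lambda,\tau}$ and $\rho_{\wt\lambda,\wt\tau}$. By
Lemma \ref{l:main}, the two measures are not mutually singular. By the strong law
of large numbers,
$$
N^{-1}\sum_{p<q\le N}c_{pq}\to\beta(a_\infty-a_p)
\qquad\text{$\mu_\lambda$-almost surely.}
$$
These limits determine $\lambda$, so $\lambda=\wt\lambda$.

Now $B$ is multiplication by a bounded function $F(Z)$ with values in operators
$H_\tau\to H_{\wt\tau}$. For every $g$, almost surely,
\begin{equation}
F(Z)\,\tau(D(Z,g))=\wt\tau(D(Z,g))\,F(Z^g).
\label{eq:F}
\end{equation}
By Subsection \ref{ss:RN}, the function $F_N=\E(F|Z_N)$, understood in the weak
sense, satisfies the same equation for $g\in K_N$.

Write the Gauss decomposition of $k\in K_N$ as $L\,D(k)Z(k)$. Then the function
$\wt\tau(D(k))F_N(Z(k))\tau(D(k))^{-1}$ is right invariant on $K_N$, hence almost
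everywhere constant. Here $D(k)=\omega\ell_N^{-1}$. Positive diagonal matrices $d$
are central in the diagonal group, so they act in $\tau$ and $\wt\tau$ by scalars.
Write the ratio $\wt\tau(d)/\tau(d)$ as $\prod d_p^{i\nu_p}$, $\nu_p\in\R$. Fixing
$\omega$ and using (\ref{eq:ell}), we get
$$
F_N=C_N\prod_{p<q\le N}c_{pq}^{\,i(\nu_q-\nu_p)},
$$
where the $C_N$ are constant operators with $\|C_N\|\le\|B\|$. The martingale
property gives
\begin{equation}
C_n=C_N\prod_{n<q\le N}\ \prod_{p<q}\E\,c_{pq}^{\,i(\nu_q-\nu_p)}.
\label{eq:C}
\end{equation}

Suppose that $\nu_p\ne\nu_{p+1}$ for some $p$. For each $q$, one of the numbers
$|\nu_q-\nu_p|$, $|\nu_q-\nu_{p+1}|$ is at least $|\nu_p-\nu_{p+1}|/2$. By
(\ref{eq:mellin}),
$$
|\E\,c^{2ix}|^2=\prod_{j\ge0}
\frac{1+x^2(\alpha+\kappa/2+j)^{-2}}{1+x^2(\alpha+j)^{-2}}.
$$
This is separated from 1 when $|x|$ is separated from 0 and $\alpha\le a_\infty$.
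So the product in (\ref{eq:C}) tends to 0 as $N\to\infty$. Then all $C_n$ vanish
and $F=0$, a contradiction.

Thus all $\nu_p$ coincide, and $F$ is constant. For diagonal $g$ we have
$D(Z,g)=g$, so (\ref{eq:F}) says that this constant intertwines $\tau$ and
$\wt\tau$. Both statements of the theorem now follow from Schur's lemma.
\hfill$\square$

\section{The unitary group}

{\bf\punct Proof of Theorem \ref{th:3}.a.}
Choose a sequence of bounded functions $f_1,f_2,\dots$ dense in $L^2(\mu)$. Let $F$
be a bounded real Borel function of some $Z_n$. Denote by $\cO(F,j)$ the set of
$\sigma$ for which the group algebra $\C[K]$ has an element $x=x^*$ with
$$
\|\pi_{\lambda,\sigma}(x)f_l-Ff_l\|<1/j,\qquad l\le j.
$$
This set is open. To show that it is dense, we take any $\sigma$ and any
$r\ge n$, and enter $\cO(F,j)$ by changing only $\sigma_r$.

For $N>r$, write $V_r(Z_N)$ as the row space of a matrix $(1_r\ \ X)$. By Corollary
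\ref{cor}, $F$ can be approximated in $L^2$ by functions of $X$ with $N$ large, and
hence by real trigonometric polynomials in $X$. For a matrix $\theta$ of size
$(N-r)\times r$ set
$$
g=\exp\left[\frac1{\sigma_r}
\begin{pmatrix}0&-\theta^*\\ \theta&0\end{pmatrix}\right]\in K_N.
$$
Let $\sigma_r\to\infty$, the other parameters being fixed. Then $g\to1$ and
$\sigma_r\log\Delta_r(Zg)\to\Re\tr X\theta$. So $\pi_{\lambda,\sigma}(g^{\pm1})$ tends
strongly to multiplication by $\exp(\pm i\Re\tr X\theta)$. Taking linear
combinations, we see that $\sigma\in\cO(F,j)$ for large $\sigma_r$.

Now let $F$ range over a countable family separating the points of $\cZ_\infty$.
By Baire's theorem, the intersection of all $\cO(F,j)$ is a dense $G_\delta$. Let
$\sigma$ belong to it, and let $B$ commute with $\pi_{\lambda,\sigma}$. Passing to
the limit in
$$
\langle B\pi_{\lambda,\sigma}(x)f_l,f_m\rangle=
\langle Bf_l,\pi_{\lambda,\sigma}(x)f_m\rangle,
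$$
we find that $B$ commutes with every $F$. Hence $B$ is multiplication by a
$K$-invariant function, which is constant by ergodicity. \hfill$\square$

\sm

{\bf\punct Proof of Theorem \ref{th:3}.b.\label{ss:red}}

{\it Step 1.} We reduce the statement to the case $\lambda_1=\kappa$,
$\sigma_1=0$. Let $\wt\lambda$, $\wt\sigma$ be obtained from $\lambda$, $\sigma$ by
this change of the first terms. Put $z=\lambda_1-\kappa+i\sigma_1$ and
$$
\Psi_N=\prod_{1<q\le N}\gamma_q\,c_{1q}^{-z}=\const\cdot s_{1N}^{z/2}.
$$
The constants $\gamma_q$ are chosen so that each factor has $L^2$-norm 1 and
positive expectation. Then $|\Psi_N|^2$ is the density of $\mu_{\wt\lambda}$ with
respect to $\mu_\lambda$ on $\cZ_N$, and
$$
\Psi_N(Z^g)=\Delta_1(Zg)^{-z}\,\Psi_N(Z),\qquad g\in K_N.
$$
For bounded $s$ and large $\alpha$, the logarithm of (\ref{eq:mellin}) equals
$s\,\E\log c^2+O(\alpha^{-2})$. Therefore
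$$
\E\,\gamma_qc_{1q}^{-z}=
\frac{|\E\,c_{1q}^{-z}|}{(\E\,c_{1q}^{-2\Re z})^{1/2}}=1-O(a_q^{-2}).
$$
The product of these numbers converges, so $\Psi_N$ is a Cauchy sequence in $L^2$.
Multiplication by its limit is an isometric embedding of
$\pi_{\wt\lambda,\wt\sigma}$ into $\pi_{\lambda,\sigma}$. The condition
$\sum a_q^{-2}<\infty$ holds for $\wt\lambda$ as well.

\sm

{\it Step 2.} Let $\lambda_1=\kappa$, $\sigma_1=0$. Denote by $\cG_N$ the
$\sigma$-algebra generated by the subspaces $V_p(Z_N)$, $p\ge2$. These
$\sigma$-algebras increase to some $\cG$. The multipliers in
$\pi_{\lambda,\sigma}$ are $\cG$-measurable, so $L^2(\cG)$ is a nonzero invariant
subspace. We show that it does not contain $F=\min(|z_{12}|,1)$.

Since $\lambda_1=\kappa$, the line $V_1(Z_N)$ is uniformly distributed in the plane
$V_2(Z_N)$, conditionally on $\cG_N$. Consider the projection of this plane onto
the first two coordinates. Its condition number is $\cG_N$-measurable and equals
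that of the matrix $Z_2^{-1}T_N$, where $n=2$. By Lemmas \ref{l:Y} and
\ref{l:osel}.b, there is $C$ such that for each $N$ this number is at most $C$ with
probability at least $1/2$.

On this event, the conditional law of $V_1(Z_2)$ is the image of the uniform
measure under a projective map from a fixed compact set. So the conditional
variance of $F$ is bounded below by a positive constant independent of $N$. Hence
$\E(F|\cG_N)$ does not converge to $F$, and $F\notin L^2(\cG)$. \hfill$\square$

\end{document}
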